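\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{exampleX}{Example}

\title[A Short Construction Of Large-Rank Nichols Algebras]
{A Short Construction Of Large-Rank Nichols Algebras Over Groups With
Commutator Subgroup $\Z_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
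We give a short proof of Lentner's theorem that finite groups with commutator
subgroup $\Z_2$ and suitable rank and center carry finite-dimensional
indecomposable Nichols algebras of type $A_n,C_n,D_n,E_{6,7,8},F_4$.
One formula, conjugation twisted by a sign, defines the module for all types.
The Cartan matrix and the Hilbert series are then computed from the skew
derivations that characterize a Nichols algebra. No PBW theorem and no
classification of Nichols algebras is used, even over abelian groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every Yetter-Drinfel'd module $M$ over a group generates a braided Hopf algebra
$\B(M)$, its Nichols algebra. Deciding when $\B(M)$ has finite dimension is the
first step in classifying finite-dimensional pointed Hopf algebras \cite{AS02}.
Over abelian groups this was done by Heckenberger \cite{Heck06,Heck09}, building
on Kharchenko's PBW theorem \cite{Kha99}. The underlying reflection theory was
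carried over to nonabelian groups in \cite{AHS10,HS10}.

Milinski and Schneider \cite{MS00} found an example of rank $2$ over the dihedral
group $\D_4$ of order $8$. Lentner \cite{Len14} extended it to families of
arbitrary rank over groups $G$ with $[G,G]\cong\Z_2$. His proof develops a
covering construction from $2$-cocycles and twisted symmetries, determines its
effect on each kind of edge, and lists symplectic root systems. It then treats
the types $ADE$, $F_4$ and $C_n$ separately, quoting the theory over abelian
groups for the dimensions. Heckenberger and Vendramin \cite{HV17} obtained these
algebras again, in greater generality, from Weyl groupoids and their results in
rank $2$. Angiono, Lentner and Sanmarco \cite{ALS23} related the two descriptions
by cocycle twists; see also the survey in \cite{Len26}.

\medskip
This article reproves the main theorem of \cite{Len14}, that is, Theorem 5.3
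together with the properties listed in Theorems 5.6--5.8 there. We work over $G$
from the start. The module is spanned by a few conjugacy classes in the group
algebra, with the action
$$g.e_h=\beta(g,h)\,e_{ghg^{-1}}$$
for a bicharacter $\beta$ with values $\pm1$. The proof is divided as follows.
\begin{itemize}
\item Section \ref{sec_Sign} treats diagonal braidings by signs. One identity
decides which iterated commutators vanish. It also leads to a Weyl group symmetry
of the Hilbert series, and this symmetry determines the series.
\item Section \ref{sec_Symplectic} finds generators of $G$ that commute according
to a given diagram. Their existence depends on the nullity of a forest, which is
found by deleting leaves.
\item Section \ref{sec_Main} defines the module and reads off all assertions, for
all types at once.
\end{itemize}

\begin{exampleX}
Let $G=\Z_2^2\times\D_4$ and $[G,G]=\{1,\epsilon\}$. Take generators $g_1,g_2$ of
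$\Z_2^2$ and noncommuting reflections $g_3,g_4\in\D_4$. Their classes span a
module with four simple summands and Dynkin diagram $F_4$. The action is diagonal
in the following basis, whose diagram is $E_6$:
$$\begin{array}{ccccccccc}
&&&&e_{g_1}&&&&\\
&&&&|&&&&\\
(e_{g_4}+e_{\epsilon g_4})&\text{---}&(e_{g_3}+e_{\epsilon g_3})&\text{---}&
e_{g_2}&\text{---}&(e_{g_3}-e_{\epsilon g_3})&\text{---}&
(e_{g_4}-e_{\epsilon g_4})
\end{array}$$
\end{exampleX}

The outcome is collected in Table \ref{tab}. If $G$ has the invariants in the
first two columns and is $2$-saturated (as is every $2$-group), then it carries a
minimally indecomposable Nichols algebra with Dynkin diagram $X$. The diagram $Y$
of its diagonal braiding consists of two copies of $X$ glued along the long
nodes. In the simply-laced types all nodes count as short.

\begin{table}[ht]
\begin{tabular}{cc|ccc}
$\dim_{\F_2}G/G^2$ & $\dim_{\F_2}Z(G)/G^2$ & $X$ & $Y$ & dimension\\
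\hline
$n\geq2$ & $n\bmod2$ & $A_n$ & $A_n\sqcup A_n$ & $2^{n(n+1)}$\\
$n\geq4$ & $2-(n\bmod2)$ & $D_n$ & $D_n\sqcup D_n$ & $2^{2n(n-1)}$\\
$n=6,7,8$ & $n\bmod2$ & $E_n$ & $E_n\sqcup E_n$ & $2^{72},2^{126},2^{240}$\\
$n\geq3$ & $2-(n\bmod2)$ & $C_n$ & $A_{2n-1}$ & $2^{n(2n-1)}$\\
$n=4$ & $2$ & $F_4$ & $E_6$ & $2^{36}$
\end{tabular}
\medskip
\caption{The Nichols algebras of Theorem \ref{thm_Main}.}\label{tab}
\end{table}

Corollary \ref{cor_Montgomery} recovers Lentner's answer to Montgomery's question
\cite{Mont95} for all groups with commutator subgroup $\Z_2$. The examples of Doi
twists in \cite[Section 6]{Len14} are separate from the main theorem and are not
treated here.

\medskip
Several ingredients are due to others. The modules, the use of the commutator
form and the triangular choice of signs are Lentner's. The basis of sums and
differences goes back to Gra\~na's remark on $\D_4$ reported in \cite{MS00}.
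Descriptions by conjugacy classes appear in \cite{HV17,ALS23}, and the latter
paper notes that the braiding is diagonal when $\epsilon$ acts trivially.
Theorem \ref{thm_Hilbert} is a known case of \cite{Heck06}. Lemma
\ref{lm_Reflection} and the operators in its proof are adapted from the
reflections in that paper, which are relatives of Lusztig's automorphisms
\cite{Lus93}. We need only an inequality of dimensions, so no smash product has
to be formed. In place of the PBW theorem we use the divisibility argument known
from Weyl's denominator formula \cite[Ch.~VI, \S3]{Bou68}.

\section{Preliminaries}

The ground field is $\CC$, groups are finite and Yetter-Drinfel'd modules are
finite-dimensional. This section contains everything that we assume about Nichols
algebras; see \cite[Sections 1 and 2]{AS02}.

A \emph{Yetter-Drinfel'd module} over $G$ is a $G$-graded $G$-module $M$ with
$g.M_h=M_{ghg^{-1}}$. Its braiding is $c(x\otimes y)=g.y\otimes x$ for $x\in M_g$.
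It is \emph{indecomposable} if its support $\{g\mid M_g\neq0\}$ generates $G$,
and \emph{minimally} so if this fails for all proper submodules. The Nichols
algebra $\B(M)$ is the quotient of $T(M)$ by the kernels of the braided
symmetrizers. For $x\in M_g$ put $\ad(x)(a)=xa-(g.a)x$, and extend linearly in
$x$. Both $\B(M)$ and $\ad$ depend only on the braided vector space $(M,c)$.

\begin{definition}
If $M=\bigoplus_iM_i$ with $M_i$ simple, the \emph{Cartan matrix} of $M$ has
entries $C_{ii}=2$ and
$$C_{ij}=-\sup\{m\mid \ad(M_i)^m(M_j)\neq0\}\qquad(i\neq j).$$
In the associated \emph{Dynkin diagram}, a double edge from a short node $i$ to a
long node $j$ means $C_{ij}=-2$ and $C_{ji}=-1$. We write $i\sim j$ for distinct
adjacent nodes.
\end{definition}

Suppose the braiding is \emph{diagonal}, so that
$c(x_u\otimes x_v)=q_{uv}\,x_v\otimes x_u$ in some basis. We regard $q$ as a
bicharacter on $Q=\bigoplus_u\Z\alpha_u$ and write $\B(q)$ for the Nichols
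algebra. It is $Q$-graded, with $\deg x_u=\alpha_u$. Let $\tau_\alpha$ be the
automorphism acting by $q(\alpha,\gamma)$ in degree $\gamma$, and let
$\tau_u=\tau_{\alpha_u}$. Among the graded quotients of $T(M)$, the algebra
$\B(q)$ is characterized by the existence of linear maps $\partial_u$ with
\begin{equation}\label{eq_Nichols}
\partial_u(x_v)=\delta_{uv},\qquad
\partial_u(ab)=\partial_u(a)\tau_u(b)+a\,\partial_u(b),\qquad
\bigcap_u\ker\partial_u=\CC1.
\end{equation}
We have $\ad(x_u)(a)=x_ua-\tau_u(a)x_u$ and
$\partial_v\tau_u=q_{uv}\tau_u\partial_v$. Hence the Leibniz rule gives
\begin{equation}\label{eq_ad}
\partial_v\big(\ad(x_u)(a)\big)
=x_u\,\partial_v(a)-q_{uv}q_{vu}\,\tau_u(\partial_va)\,x_u
\end{equation}
for all $u,v$. (For $u=v$ two further terms $\pm\tau_u(a)$ cancel.)

\section{Nichols Algebras With Sign Braiding}\label{sec_Sign}

Let $Y$ be a disjoint union of diagrams of type $ADE$. Denote by $Q$ its root
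lattice, with $(\alpha_u,\alpha_u)=2$, by $\Phi^+(Y)$ its positive roots and by
$W$ its Weyl group.

\begin{definition}
A \emph{sign braiding of type $Y$} is a bicharacter $q:Q\times Q\to\{\pm1\}$ such
that $q_{uu}=-1$ for all $u$, and $q_{uv}q_{vu}=-1$ exactly when $u\sim v$.
\end{definition}

Equivalently, $q(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$ for all $\alpha\in Q$,
as for the asymmetry functions in \cite[\S7.8]{Kac90}. In particular $W$ permutes
the sign braidings of type $Y$.

\subsection{Iterated Commutators}

\begin{lemma}\label{lm_Commutator}
For a sign braiding we have $x_u^2=0$, and $x_ux_v=q_{uv}x_vx_u$ if $u\not\sim v$.
Let $w,u_1,\dots,u_m$ be nodes with no two $u_l$ adjacent, and put
$z=\ad(x_{u_1})\cdots\ad(x_{u_m})(x_w)$. Then
$$\partial_v(z)=\delta_{vw}\prod_{l=1}^m(1-q_{u_lw}q_{wu_l})\cdot
x_{u_1}\cdots x_{u_m}.$$
Moreover $z\neq0$ if and only if $u_1,\dots,u_m$ are distinct neighbours of $w$.
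\end{lemma}
\begin{proof}
For $m=1$ the formula is \eqref{eq_ad}. By \eqref{eq_Nichols} it implies
$\ad(x_u)(x_v)=0$ whenever $u\not\sim v$, including $u=v$. This gives the stated
relations. They show $\tau_{u_1}(p)x_{u_1}=x_{u_1}p$ for
$p=x_{u_2}\cdots x_{u_m}$, so the formula follows from \eqref{eq_ad} by induction.
Finally, $x_{u_1}\cdots x_{u_m}$ vanishes if a factor is repeated, and otherwise
$\partial_{u_1}\cdots\partial_{u_m}$ maps it to $1$.
\end{proof}

\subsection{The Hilbert Series}

Let $\Hi_q=\sum_\gamma\dim\B(q)_\gamma\,t^\gamma$, a power series in the variables
$t_u=t^{\alpha_u}$. The group $W$ acts on the exponents.

\begin{lemma}\label{lm_Reflection}
Let $q$ be a sign braiding, $s$ the simple reflection at a node $i$, and
$q'(\alpha,\gamma)=q(s\alpha,s\gamma)$. Then $\Hi_q$ is $1+t_i$ times the Hilbert
series of a graded subalgebra of $\B(q)$, and $\Hi_{q'}=t_i\,s(\Hi_q)$.
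\end{lemma}
\begin{proof}
Write $\B=\B(q)$ and $\B'=\B(q')$, and mark objects belonging to $\B'$ by a prime.
Throughout, $j$ runs over the neighbours of $i$, and $l$ over the remaining nodes
different from $i$. Put $z_j=\ad(x_i)(x_j)$ and $z'_j=\ad(x'_j)(x'_i)$. By Lemma
\ref{lm_Commutator},
\begin{equation}\label{eq_z}
\partial_u(z_j)=2\delta_{uj}x_i,\qquad
\partial'_u(z'_j)=2\delta_{ui}x'_j,\qquad
\ad(x_i)(z_j)=\ad(x_i)(x_l)=0.
\end{equation}
Let $P\subset\B\times\B'$ be the unital subalgebra generated by
$$a_j=(q_{ij}x_j,\;z'_j),\qquad b_j=(z_j,\;2x'_j),\qquad c_l=(x_l,\;x'_l),$$
and let $K\subset\B$ and $K'\subset\B'$ be its two projections. Each generator has
bidegree $(\gamma,s\gamma)$ for a positive root $\gamma$. So $P$ is graded, with
$P_\gamma\subset\B_\gamma\times\B'_{s\gamma}$ and $P_0=\CC(1,1)$.

\medskip
{\bf Step 1:} \emph{$\B=K\oplus Kx_i$ and $\B'=K'+K'x'_i$.}
In $\B$, and likewise in $\B'$, we have
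$$x_ix_j=\pm z_j\pm x_jx_i,\qquad x_iz_j=\pm z_jx_i,\qquad
x_ix_l=\pm x_lx_i,\qquad x_i^2=0.$$
Thus $K+Kx_i$ is a left ideal containing $1$, and so is $K'+K'x'_i$. Since
$\partial_i$ kills the generators of $K$, it kills $K$, and
$\partial_i(a+bx_i)=b$ for $a,b\in K$. So the first sum is direct, and $\Hi_q$ is
$1+t_i$ times the Hilbert series of $K$.

\medskip
{\bf Step 2:} \emph{If $(0,a')\in P$, then $(0,\partial'_ua')\in P$ for all $u$.}
Define linear maps $K\to\B$ by
$$D_i=\ad(x_i)\circ\tau_i,\qquad D_j=\partial_i\partial_j,\qquad
D_l=\partial_l.$$
For every node $u$ and all $a,b\in K$ they satisfy
$$D_u(ab)=D_u(a)\,\tau_{s\alpha_u}(b)+a\,D_u(b).$$
For $D_l$ this is \eqref{eq_Nichols}. For $D_j$ apply \eqref{eq_Nichols} twice and
use $\partial_iK=0$. For $D_i$ use $\tau_{s\alpha_i}=\tau_i$ and
$D_i(a)=x_i\tau_i(a)-ax_i$.

Put $\Delta_u=D_u\times\partial'_u$. On the two components of $P_\gamma$, the maps
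$\tau_{s\alpha_u}$ and $\tau'_u$ act by the same sign
$q(s\alpha_u,\gamma)=q'(\alpha_u,s\gamma)$. Hence
$\Delta_u(pr)=\pm\Delta_u(p)r+p\Delta_u(r)$ for homogeneous $p,r\in P$. By
\eqref{eq_z}, the only nonzero values on generators are
$$\Delta_i(a_j)=b_j,\qquad\Delta_j(b_j)=(2,2),\qquad\Delta_l(c_l)=(1,1).$$
Therefore $\Delta_uP\subset P$, which proves the claim.

\medskip
{\bf Step 3:} \emph{Comparison of dimensions.}
Suppose $(0,a')\in P$ with $a'\neq0$ homogeneous of least total degree. By Step 2
all $\partial'_u$ kill $a'$, so $a'$ is a scalar. This contradicts $P_0=\CC(1,1)$.
Thus $P\to K$ is bijective and $\dim K'_{\gamma}\leq\dim K_{s\gamma}$. By Step 1,
$$\dim\B'_\gamma\leq\dim K'_\gamma+\dim K'_{\gamma-\alpha_i}
\leq\dim K_{s\gamma}+\dim K_{s\gamma+\alpha_i}=\dim\B_{s\gamma+\alpha_i}.$$
Both $q\mapsto q'$ and $\gamma\mapsto s\gamma+\alpha_i$ are involutions, so the
opposite inequality holds too.
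\end{proof}

\begin{theorem}\label{thm_Hilbert}
Every sign braiding of type $Y$ has $\Hi_q=\prod_{\alpha\in\Phi^+(Y)}(1+t^\alpha)$.
\end{theorem}
\begin{proof}
Let $2\rho$ be the sum of the positive roots, and consider the set of all
$\gamma-\rho$ such that $\B(q)_\gamma\neq0$ for some sign braiding $q$ of type $Y$.
It is $W$-stable by Lemma \ref{lm_Reflection}, because $s_i\rho=\rho-\alpha_i$.
Applying the longest element $w_0$, we get
$0\leq\hgt(w_0\gamma+2\rho)=\hgt(2\rho)-\hgt(\gamma)$. So each $\Hi_q$ is a
polynomial of total degree at most $\hgt(2\rho)$, which is the degree of the
asserted product.

Now consider the roots $\alpha$ such that $1+t^\alpha$ divides every $\Hi_q$ in the
Laurent polynomial ring $\CC[Q]$. By Lemma \ref{lm_Reflection} they include the
simple roots and form a $W$-stable set, so they are all roots. Each $1+t^\alpha$ is
prime, being $W$-conjugate to some $1+t_i$, and distinct positive roots give
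non-associated primes. Hence the product divides $\Hi_q$. As it has constant term
$1$, it does so in the polynomial ring as well. Comparing degrees and constant
terms gives equality.
\end{proof}

\section{The Symplectic Form And Generators}\label{sec_Symplectic}

From now on $[G,G]=\{1,\epsilon\}$ has order $2$, and $\Gamma=G/[G,G]$. Put
$\langle g,h\rangle=1$ if $g,h$ commute and $\langle g,h\rangle=-1$ otherwise.
Since $\epsilon$ is central, this is a bicharacter. Let $G^2$ be the subgroup
generated by the squares; it contains $\epsilon$. Then $\langle\,,\rangle$ is an
alternating form on the $\F_2$-vector space $V=G/G^2$, with radical
$V^\perp=Z(G)/G^2$.

\begin{lemma}\label{lm_Basis}
Let $X$ be a diagram from Table \ref{tab}, with nodes $1,\dots,n$. Then $\dim V$
and $\dim V^\perp$ have the values listed for $X$ if and only if $V$ has a basis
$g_1,\dots,g_n$ with
\begin{equation}\label{eq_Pattern}
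\langle g_i,g_j\rangle=-1\quad\Longleftrightarrow\quad
i\sim j\text{ and both are short.}
\end{equation}
\end{lemma}
Such bases are the minimal symplectic root systems of \cite{Len14,Len13}, where
they are determined explicitly. We only need their existence.
\begin{proof}
Let $X^\circ$ be the graph obtained from $X$ by erasing all edges at long nodes.
Its adjacency matrix defines an alternating form on $\F_2^n$, and we ask whether
this form is isometric to $V$. Alternating forms are classified by dimension and
nullity, so it remains to find the nullity of $X^\circ$.

We use the familiar fact that deleting a leaf together with its neighbour
preserves the nullity. Indeed, for a vector in the kernel, the equation at the leaf
makes the coordinate of the neighbour zero. The equation at the neighbour then
determines the coordinate of the leaf, and the other equations are those of the
smaller graph.

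So $A_n$ has nullity $n\bmod2$. Deleting the branch node and an adjacent leaf turns
$D_n$ into $A_1\sqcup A_{n-3}$ and $E_n$ into $A_2\sqcup A_{n-4}$. Finally
$C_n^\circ=A_1\sqcup A_{n-1}$ and $F_4^\circ=A_1\sqcup A_1\sqcup A_2$. This gives
the second column of the table.
\end{proof}

\begin{definition}[\cite{Len14}]
The group $G$ is \emph{$2$-saturated} if
$\dim_{\F_p}\Gamma/\Gamma^p\leq\dim_{\F_2}V$ for every prime $p$.
\end{definition}

\begin{lemma}\label{lm_Lift}
If $G$ is $2$-saturated, every basis of $V$ lifts to a generating set of $G$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_2\times\Gamma_{\rm odd}$ and $n=\dim V$. Any lifts of the basis
of $V=\Gamma_2/\Gamma_2^2$ generate the abelian $2$-group $\Gamma_2$. By assumption
$\Gamma_{\rm odd}$ is also generated by $n$ elements. The two orders are coprime, so
the $n$ termwise products generate $\Gamma$. Lift these to $G$, and let $H$ be the
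subgroup they generate. Then $G=H\langle\epsilon\rangle$ with $\epsilon$ central.
Hence $\epsilon\in[G,G]=[H,H]\subset H$, and $H=G$.
\end{proof}

\section{Main Construction For Commutator Subgroup
\texorpdfstring{$\Z_2$}{Z2}}\label{sec_Main}

To state the theorem in full, we recall the coverings of \cite[Section 3]{Len14} in
the case at hand. Let $M$ be a Yetter-Drinfel'd module over $\Gamma$. A
\emph{twisted symmetry} is a linear involution $f$ of $M$ that preserves the
grading, the self-braidings $q_{uu}$ and the monodromies $q_{uv}q_{vu}$, and
satisfies $f(g.x)=\langle g,h\rangle\,g.f(x)$ for $x\in M_h$. Fix a section
$\lambda:\Gamma\to G$ with $\lambda(1)=1$. The \emph{covering} of $M$ is the same
space with the action pulled back to $G$, and with the $(-1)^a$-eigenspace of $f$ in
$M_h$ placed in degree $\epsilon^a\lambda(h)$.

\begin{theorem}[Lentner]\label{thm_Main}
Let $G$ be a $2$-saturated group with $[G,G]\cong\Z_2$, whose invariants $\dim V=n$
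and $\dim V^\perp$ appear in a row of Table \ref{tab}. Let $X,Y$ be the diagrams in
that row. Then there is a Yetter-Drinfel'd module
$\tilde M=\bigoplus_{i=1}^n\tilde M_i$ over $G$ with the following properties.
\begin{enumerate}
\item Each $\tilde M_i$ is simple. For short $i$ it has dimension $2$ and is
supported on a class of length $2$. For long $i$ it has dimension $1$ and central
support.
\item $\tilde M$ is minimally indecomposable.
\item $G$ acts through a faithful action of $V$. In particular $[G,G]$ acts
trivially.
\item The braiding is diagonal, and is a sign braiding of type $Y$. The algebra
$\B(\tilde M)$ has Hilbert series and dimension
$$\Hi(t)=\prod_{\alpha\in\Phi^+(Y)}\big(1+t^{\hgt(\alpha)}\big),\qquad
\dim\B(\tilde M)=2^{|\Phi^+(Y)|}.$$
\item The Dynkin diagram of $\tilde M$ is $X$.
\item $\tilde M$ is the covering of a module $M$ over $\Gamma$ with Dynkin diagram
$Y$, for a twisted symmetry that exchanges the two copies of $X$ in $Y$.
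\end{enumerate}
\end{theorem}

\subsection{Proof For All Types}

By Lemmas \ref{lm_Basis} and \ref{lm_Lift}, there are generators $g_1,\dots,g_n$ of
$G$ that map to a basis of $V$ and satisfy \eqref{eq_Pattern}. Define a bicharacter
$\beta:V\times V\to\{\pm1\}$ by
$$\beta(g_i,g_j)=-1\quad\Longleftrightarrow\quad
i=j,\ \text{ or }\ i<j\text{ and }i\sim j,$$
and pull it back to $G$. The space with basis $(e_h)_{h\in G}$ becomes a
Yetter-Drinfel'd module via
$$\deg e_h=h,\qquad g.e_h=\beta(g,h)\,e_{ghg^{-1}},$$
since $\beta(g,h)$ is multiplicative in $g$ and a class function in $h$. Let
$\tilde M_i$ be the span of the $e_h$ with $h$ conjugate to $g_i$.

\medskip
{\bf (1)} The homogeneous components of $\tilde M_i$ are lines permuted transitively
by $G$, so $\tilde M_i$ is simple. Every short node of $X$ has a short neighbour. By
\eqref{eq_Pattern}, the class of $g_i$ is therefore $\{g_i,\epsilon g_i\}$ for short
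$i$ and $\{g_i\}$ for long $i$.

\medskip
{\bf (2)} The support of $\tilde M$ generates $G$. The $\tilde M_i$ are simple with
disjoint supports, so a proper submodule is a sum of fewer than $n$ of them. Its
support does not span $V$.

\medskip
{\bf (3)} Label the nodes of $Y$ as $(i,0),(i,1)$ for short $i$ and $(i,0)$ for long
$i$. Thus $(i,a)\sim(j,b)$ means that $i\sim j$, and that $a=b$ if both are short.
Consider the basis
$$x_{(i,a)}=e_{g_i}+(-1)^ae_{\epsilon g_i}\quad(i\text{ short}),\qquad
x_{(i,0)}=e_{g_i}\quad(i\text{ long}).$$
Conjugation by $g$ exchanges $g_j$ and $\epsilon g_j$ exactly when
$\langle g,g_j\rangle=-1$. Hence
\begin{equation}\label{eq_Action}
g.x_{(j,b)}=\beta(g,g_j)\,\langle g,g_j\rangle^b\,x_{(j,b)}.
\end{equation}
So $G$ acts through $V$. The characters $\beta(-,g_j)$ already separate the elements
of $V$, because the matrix of $\beta$ over $\F_2$ is unitriangular.

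\medskip
{\bf (4)} As $\epsilon$ acts trivially, $c(x\otimes y)=g_i.y\otimes x$ for all
$x\in\tilde M_i$. By \eqref{eq_Action} the braiding is diagonal with entries $\pm1$.
For $u=(i,a)$ and $v=(j,b)$ we get $q_{uu}=-1$ and
$$q_{uv}q_{vu}=\beta(g_i,g_j)\beta(g_j,g_i)\langle g_i,g_j\rangle^{a+b}
=\begin{cases}
1 & i\not\sim j,\\
-(-1)^{a+b} & i\sim j,\text{ both short},\\
-1 & i\sim j,\text{ not both short}.
\end{cases}$$
This is a sign braiding of type $Y$, and Theorem \ref{thm_Hilbert} applies.

\medskip
{\bf (5)} No two nodes of $Y$ over $i$ are adjacent. By Lemma \ref{lm_Commutator},
$\ad(\tilde M_i)^m(\tilde M_j)\neq0$ if and only if some node over $j$ has at least
$m$ neighbours over $i$. The number of such neighbours is $0$ if $i\not\sim j$. If
$i\sim j$, it is $2$ for $i$ short and $j$ long, and $1$ otherwise. This gives the
Cartan matrix of $X$.

\medskip
{\bf (6)} Let $M$ be $\tilde M$ with its grading and action pushed down to $\Gamma$.
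Its simple summands are the lines $\CC x_u$, and its Dynkin diagram is $Y$ by Lemma
\ref{lm_Commutator}. Let $f$ exchange $x_{(i,0)}$ and $x_{(i,1)}$ for short $i$ and
fix the other basis vectors. It preserves the $\Gamma$-grading and induces an
automorphism of $Y$, so by \eqref{eq_Action} it is a twisted symmetry. We have
$f(e_{g_i})=e_{g_i}$, and $f(e_{\epsilon g_i})=-e_{\epsilon g_i}$ for short $i$. For a
section $\lambda$ whose image contains all $g_i$, the covering of $M$ is therefore
$\tilde M$. \qed

\begin{remark}
The theorem has the following converse. Let $N=\bigoplus_iN_i$ be a module with
Dynkin diagram $X$ on which $\epsilon$ acts trivially, with $N_i$ simple and supported
on the class of $g_i$. Assume that the $g_i$ form a basis of $V$ and that $g_i$ is
central exactly for long $i$. Then \eqref{eq_Pattern} holds, so by Lemma
\ref{lm_Basis} the invariants of $G$ are those in Table \ref{tab}.

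To see this, choose a $\Gamma$-eigenvector in each $N_i$, with character $\chi_i$. For
long $i$ it spans $N_i$. For short $i$, negating its component of degree
$\epsilon g_i$ gives an eigenvector with character $\chi_i\langle-,g_i\rangle$, and the
two span $N_i$. For short $i\neq j$ the monodromies are thus
$p\langle g_i,g_j\rangle^{a+b}$ with $p=\chi_i(g_j)\chi_j(g_i)$ and $a,b\in\{0,1\}$. By
\eqref{eq_ad}, $i\sim j$ if and only if one of them differs from $1$. So noncommuting
$g_i,g_j$ belong to adjacent nodes. If they commute and $i\sim j$, then $p\neq1$. With
$u,v$ the two indices over $i$ and $w$ an index over $j$, formula \eqref{eq_ad} gives
$$\partial_v\partial_w\,\ad(x_v)\ad(x_u)(x_w)=q_{vu}(1-p)^2x_u\neq0,$$
which contradicts $C_{ij}=-1$.
\end{remark}

\subsection{Disconnected Diagrams}

The proof did not use that $X$ is connected. It applies equally to disjoint unions of
diagrams from Table \ref{tab} and isolated long nodes. Ranks and nullities add up,
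and each isolated node contributes $1$ to both.

\begin{corollary}[Lentner]\label{cor_Montgomery}
Over any finite group $G$ with $[G,G]\cong\Z_2$ there is an indecomposable
Yetter-Drinfel'd module whose Nichols algebra has finite dimension.
\end{corollary}
\begin{proof}
Being nilpotent, $G$ is the direct product of a $2$-group $G_2$ containing $\epsilon$
and cyclic groups $\langle h_l\rangle$ of odd orders $N_l>1$. Let $n=\dim V$ and
$k=\dim V^\perp$, so that $n-k$ is even and positive. Take for $X$ the union of
$A_{n-k}$ and $k$ isolated long nodes. We obtain an indecomposable module $\tilde M$
over $G_2$ with $\dim\B(\tilde M)<\infty$. Let the $h_l$ act trivially on it.

For each $l$ add a line $\CC y_l$ of degree $h_l$, on which $h_l$ acts by a primitive
$N_l$-th root of unity and the other factors of $G$ act trivially. The sum is
indecomposable over $G$. In its Nichols algebra, $\tilde M$ generates $\B(\tilde M)$,
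each $y_l$ is central by \eqref{eq_ad}, and $y_l^{N_l}=0$ by \eqref{eq_Nichols}. So the
dimension is finite.
\end{proof}

\end{document}
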